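\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hyp}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\R{{\mathbb R}}
\def\cC{{\mathcal C}}
\def\cL{{\mathcal L}}
\def\cR{{\mathcal R}}
\def\<{\langle}
\def\>{\rangle}
\def\d{{\partial}}
\def\eps{\varepsilon}
\def\si{{\sigma}}
\def\la{{\lambda}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\numberwithin{equation}{section}

\begin{document}

\title[Failure of asymptotic completeness for NLS]{Failure of asymptotic completeness for the short range defocusing Schr\"odinger equation with a one-dimensional potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
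We study the defocusing Schr\"odinger equation on $\R^d$ with nonlinearity $|u|^{2\si}u$ and a potential depending on one variable. For energy-subcritical $\si>2/(d-1)$, all finite energy solutions are known to scatter, for any potential bounded from below. We prove that this exponent is optimal when $d\ge5$. For every $1/(d-1)<\si<2/(d-1)$, wave operators exist, yet for some small, smooth and decaying potential there are solutions, arbitrarily small in $H^1$, which do not scatter. The missing mass travels with asymptotic velocities in a Cantor set of measure zero.
\end{abstract}
\maketitle

\section{Introduction}

This paper deals with scattering in the energy space for
\begin{equation}\label{eq:nls}
 i\d_tu+\frac12\Delta u=V(x)u+|u|^{2\si}u,\qquad (t,x,y)\in\R\times\R\times\R^{d-1},
\end{equation}
where $V$ is real-valued. The reference dynamics is generated by $H=-\frac12\Delta+V(x)$. Carles and Gallo \cite[Theorem~1.5]{CG} proved that if $\frac2{d-1}<\si<\frac2{(d-2)_+}$, then every finite energy solution is asymptotically linear, for \emph{any} $V\in L^2_{\rm loc}(\R)$ bounded from below. Their work follows \cite{TV}, on $\mathbb T\times\R^{d-1}$, and \cite{ACS}, on harmonic confinement.

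Since $e^{-itH}$ always disperses in $d-1$ directions, the nonlinearity is of short range as soon as $\si>\frac1{d-1}$, and this is the threshold anticipated in \cite{CG}. The stronger condition $\si>\frac2{d-1}$ is attributed in \cite[Remark~1.6]{CG} to the way Morawetz estimates are used. We show that it cannot be relaxed. We work in the gap between the two exponents.

\begin{hyp}\label{hyp}
The power satisfies $\frac1{d-1}<\si<\frac2{d-1}$ and $\si\le\frac12$.
\end{hyp}

The last condition is automatic for $d\ge5$, and leaves $\frac13<\si\le\frac12$ for $d=4$. Our potentials are bounded, and \emph{solution} means solution in $C(\R;H^1(\R^d))$. The first result, which adapts an argument of Nakanishi \cite{Na}, confirms that the problem is of short range.

\begin{theorem}[Existence of wave operators]\label{theo:wave}
Let Assumption~\ref{hyp} hold, and let $V\in L^\infty(\R;\R)$.\\
$1.$ For every solution $u$, $e^{itH}u(t)$ has a weak limit in $H^1$ as $t\to+\infty$, called the weak asymptotic state of $u$.\\
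$2.$ For every $u_+\in H^1(\R^d)$, some solution satisfies $\|u(t)-e^{-itH}u_+\|_{H^1}\to0$ as $t\to+\infty$.
\end{theorem}

Our main result is that the weak asymptotic state can miss any prescribed amount of mass.

\begin{theorem}[Failure of asymptotic completeness]\label{theo:main}
Let Assumption~\ref{hyp} hold, and let
\[
 0<\eps_0\le1,\qquad 0<\gamma<\min\Big(2,\frac4\si-2(d-1)\Big).
\]
There exist $V\in C^\infty(\R;\R)$ with $|V(x)|\le\eps_0\<x\>^{-\gamma}$, and a compact set $\cC\subset\R^{d-1}$ of measure zero, with the following property. For all $\phi\in H^1(\R^d)$ and $N,\eps>0$, there is a solution $u$ to \eqref{eq:nls} whose weak asymptotic state $u_+$ satisfies
\[
 \|u_+-\phi\|_{H^1}\le\eps,\qquad \lim_{t\to+\infty}\|u(t)-e^{-itH}u_+\|_{L^2}=N,
\]
and, for every open set $\mathcal O\supset\cC$,
\[
 \lim_{t\to+\infty}\iint_{y/t\notin\mathcal O}|u(t)-e^{-itH}u_+|^2dxdy=0.
\]
If $\phi=0$ and $\eps\le N\le1$, then in addition $\sup_t\|u(t)\|_{H^1}\le C(d,\si)N$.
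\end{theorem}

\begin{corollary}
For $d\ge5$, the lower bound $\frac2{d-1}$ in \cite[Theorem~1.5]{CG} cannot be replaced by any smaller number. This remains true if the potential is required to be small, smooth and decaying, the data to be small in $H^1$, and the convergence to hold only in $L^2$.
\end{corollary}

The range covered includes $\frac2d<\si<\frac2{d-1}$, where all solutions scatter if $V=0$ (see \cite{Caz}). For $\si\le\frac2d$, any decay rate $\gamma<2$ is allowed.

To our knowledge, the literature contains no example of a finite energy solution to \eqref{eq:nls} which fails to scatter in $L^2$ for a short range, energy-subcritical power. Positive results below the mass-critical power typically use weights: see \cite{TY,BGTV} for large data when $V=0$, and \cite{CZ} for small data on $\mathbb T\times\R^{d-1}$. On the negative side, Lee \cite{Lee} showed that the scattering map has limited regularity in $L^2$, and Chen \cite{Chen} that modified scattering to a fixed profile can fail for the long range cubic equation on the line. Spreading states which do not radiate have been constructed for a focusing equation in \cite{WL}. In linear theory, incomplete wave operators go back to Pearson \cite{Pe} and Yafaev \cite{Ya}. Like Pearson's, our potential is an infinite sequence of blocks, each transparent at one energy.

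The mechanism is as follows. A wave packet moves towards $x=+\infty$ and is almost always too dilute to feel the nonlinearity. At sparse times it crosses a \emph{plate}, a chain of resonators which compresses it in $x$, as in slow light waveguides \cite{Yar}. The plate acts like $f\mapsto fe^{-iS|f|^{2\si}}$ with $S$ large. The sensitivity of such a phase to the amplitude is a familiar source of instability \cite{CCT}. We use it as a control: since the phase only matters modulo $2\pi$, a rapidly oscillating perturbation of size $1/S$ imprints \emph{any} prescribed phase on the packet. We choose the phase of an array of converging lenses, so the packet disperses slowly enough for the next plate to act. The perturbations have summable norms. Each is made of bound states of a cavity around its plate, and has a negligible nonlinear effect before and after its use.

\begin{remark}
The condition $\si\le\frac12$ is needed for the stability estimate of Lemma~\ref{lem:stab}, and we do not settle the cases $d=2,3$. The potential depends on $d$ and $\si$, and no weighted bound is claimed for the data. Completeness for data with $yu_0\in L^2$, or for a given potential such as $V=0$ or $V=x^2$, is not decided here.
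\end{remark}

\section{Technical preliminaries}

Throughout, Assumption~\ref{hyp} holds, $V$ is bounded, and
\[
 m=d-1,\qquad \mu=m\si\in(1,2),\qquad M=-\tfrac12\d_x^2+V,\qquad F(z)=|z|^{2\si}z.
\]

\subsection{Compactness and dispersion}\label{sec:comp}

The form $\mathcal E_0(f)=\<(H+1+\|V\|_\infty)f,f\>$ is equivalent to $\|f\|_{H^1}^2$ and invariant under $e^{-itH}$. Every datum in $H^1$ generates a global solution to \eqref{eq:nls}, which conserves the mass and $\mathcal E_0(u)+\frac1{\si+1}\|u\|_{2\si+2}^{2\si+2}$, and is unique among distributional solutions in $L^\infty_tH^1$; see \cite[Chapters 3, 4 and 6]{Caz}. By the theorems of Ascoli and Rellich, a sequence of solutions bounded in $L^\infty(\R;H^1)$ therefore has a subsequence converging to a solution, weakly in $H^1$ at each time.

Let $\mathcal D=\mathcal S(\R)\otimes\mathcal S(\R^m)$ be the algebraic tensor product. It is dense in $H^1$. As $e^{-itM}$ is uniformly bounded on $H^1(\R)$,
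\begin{equation}\label{eq:disp}
 \|e^{-itH}\phi\|_{\infty}\lesssim\|e^{-itH}\phi\|_{L^\infty_yH^1_x}\le C_\phi t^{-m/2},\qquad \phi\in\mathcal D,\ t>0.
\end{equation}

\subsection{Stability}

For $t\ge1$ we use the $L^2$ isometry
\begin{equation}\label{eq:conf}
 u(t,x,y)=t^{-m/2}e^{i|y|^2/(2t)}w(t,x,v),\qquad v=y/t.
\end{equation}
It turns \eqref{eq:nls} into $\cR(w)=0$, where
\[
 \cR(w)=\cL w-t^{-\mu}F(w),\qquad \cL=i\d_t+\frac1{2t^2}\Delta_v-M.
\]
The $H^1$ norm of $u(t)$ becomes $\|w(t)\|_*$, with
\[
 \|w(t)\|_*^2=\|w\|_2^2+\|\d_xw\|_2^2+\|(iv+t^{-1}\nabla_v)w\|_2^2.
\]
If $W$ is piecewise continuous for this norm, with locally finitely many jumps, define its error measure
\[
 de_W=\|\cR(W)(t)\|_2\,dt+\sum_\tau\|W(\tau+0)-W(\tau-0)\|_2\,\delta_\tau ,
\]
where $\cR(W)$ is computed between the jumps.

\begin{lemma}\label{lem:stab}
Let $1\le t_0<t_*$, with $W$ continuous at $t_*$, and let $\cR(w)=0$, $w(t_*)=W(t_*)$. Then for $t_0\le t\le t_*$,
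\[
 \|w(t)-W(t)\|_2\le\int_{[t,t_*]}E\,de_W,\qquad E(t)=\exp\int_{t_0}^t\tau^{-\mu}\|W(\tau)\|_\infty^{2\si}d\tau .
\]
\end{lemma}

\begin{proof}
Since $2\si\le1$, we have $|\rho^{2\si}-1|\le|\rho-1|$ for $\rho\ge0$. Hence
\[
 \big|\IM\big((F(w)-F(W))\overline{(w-W)}\big)\big|\le\big||w|^{2\si}-|W|^{2\si}\big||W||w-W|\le|W|^{2\si}|w-W|^2 .
\]
The $L^2$ energy estimate and Gronwall's lemma, backward in time, give the claim.
\end{proof}

\subsection{Zero energy waves}

We describe potentials through the amplitude and phase of a zero energy solution. Given a smooth function $A(x)>0$, set
\begin{equation}\label{eq:A}
 V=\frac{A_{xx}}{2A}-\frac1{2A^4},\qquad \psi=Ae^{i\vartheta},\qquad d\vartheta=\frac{dx}{A^2},\qquad ds=A^2dx,\qquad a=A^4 .
\end{equation}
Then $M\psi=0$ and $\bar\psi\psi_x-\psi\bar\psi_x=2i$. We use $s$ as a coordinate, so that $\|\psi f\|_{L^2(dx)}=\|f\|_{L^2(ds)}$ and $\vartheta_s=1/a$. Direct computation gives
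\begin{gather}
 \cL(\psi f)=\psi\big(\cL_0f+\tfrac12(af_s)_s\big),\qquad \cL_0=i\d_t+i\d_s+\frac1{2t^2}\Delta_v,\label{eq:conj}\\
 M(\alpha\psi+\beta\bar\psi)=-i\alpha_s\psi\quad\text{whenever}\quad\alpha_s\psi+\beta_s\bar\psi=0.\label{eq:var}
\end{gather}
Let $p(s)$ be a primitive of $e^{2i\vartheta}$ with respect to $s$. Where $p$ varies little, waves travel at unit speed in $s$ with little reflection, however fast $A$ varies.

\begin{lemma}\label{lem:corr}
Suppose that $|p(s)-p(s_0)|\le R$ for $|s-s_0|\le5X$, and that on $[s_0-5X,s_0-4X]$, $a$ is a constant not exceeding $X$. Let $\alpha(t,s,v)$ be smooth, supported in $\{|s-s_0|\le4X,\ v\in\mathcal K\}$, and such that, for some $D>0$ and $\omega\ge1/X$,
\[
 |\d_{t,s}^k\alpha|\le D\omega^k\quad(k\le3),\qquad t^{-2}|\d_s^2\Delta_v\alpha|\le D\omega^3 .
\]
There is a smooth function $[\alpha]$, supported in $\{|s-s_0|\le5X,\ v\in\mathcal K\}$, such that
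\[
 |[\alpha]-\psi\alpha|\lesssim ADRX\omega^2,\qquad |\cL[\alpha]-\psi\cL_0\alpha|\lesssim ADRX\omega^3 .
\]
\end{lemma}

\begin{proof}
Let $\beta=\int_s^\infty p_s\alpha_s\,ds$ and $[\alpha]=\psi\alpha+\zeta\bar\psi\beta$, where $\zeta(s)$ goes from $0$ to $1$ on $[s_0-5X,s_0-4X]$, with $|\d_s^k\zeta|\lesssim X^{-k}$. Integration by parts gives
\[
 |\beta|\lesssim DRX\omega^2,\qquad |\beta_t|+t^{-2}|\Delta_v\beta|\lesssim DRX\omega^3 .
\]
For $s\ge s_0-4X$, \eqref{eq:var} yields $M[\alpha]=-i\psi\alpha_s$. For smaller $s$, we have $\alpha=\beta_s=0$, so $M[\alpha]=\beta\bar\psi(i\zeta_s-\frac a2\zeta_{ss})=O(A|\beta|/X)$.
\end{proof}

\subsection{Prescribing the nonlinear phase}

\begin{lemma}\label{lem:outer}
For $S$ large, $\Theta\in\R$ and $\la\ge1$, there are a $2\pi$-periodic function $Z$ and a polynomial $z(\theta)=\sum_{1\le k\le\la}c_ke^{ik\theta}$ such that, almost everywhere,
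\[
 e^{-iS|Z|^{2\si}}=e^{i\Theta},\qquad \tfrac12\le|Z|\le2,\qquad|z|\le3,
\]
and $\|z\|_{L^2(0,2\pi)}\lesssim S^{-1}$, $\|1+z-Z\|_{L^2(0,2\pi)}\lesssim\la^{-1/2}$, with constants depending only on $\si$.
\end{lemma}

\begin{proof}
Let $\rho_-\le1<\rho_+$ be consecutive solutions of $e^{-iS\rho^{2\si}}=e^{i\Theta}$. Then $|\log\rho_\pm|\lesssim1/S$. Let $f$ take the values $\log\rho_\pm$ on two complementary arcs, chosen so that $f$ has mean zero, and let $\tilde f$ be its conjugate function. The outer function $Z=e^{f+i\tilde f}$ is the boundary value of a bounded holomorphic function on the disc, equal to $1$ at the origin. So $Z-1$ has only positive frequencies, and $|Z|\in\{\rho_-,\rho_+\}$. The exponential is Lipschitz on vertical strips and conjugation is bounded on $L^2$. Hence $\|Z-1\|_2\lesssim1/S$ and $\|Z(\cdot+\theta)-Z\|_2\lesssim|\theta|^{1/2}$. Take for $z$ the Fej\'er mean of $Z-1$ of degree $\lfloor\la\rfloor$.
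\end{proof}

\section{Existence of wave operators}

We prove Theorem~\ref{theo:wave}. For a solution $u$ and $\phi\in\mathcal D$, H\"older's inequality and \eqref{eq:disp} give
\begin{equation}\label{eq:cook}
 \Big|\frac d{dt}\<e^{itH}u,\phi\>\Big|\le\|u\|_2^{1+2\si}\|\phi\|_2^{1-2\si}\|e^{-itH}\phi\|_\infty^{2\si}\le C_\phi\|u\|_2^{1+2\si}t^{-\mu}.
\end{equation}
Since $\mu>1$ and $e^{itH}u$ is bounded in $H^1$, the first point follows.

For the second, let $u_n$ be the solution with $u_n(n)=e^{-inH}u_+$. By \eqref{eq:disp} and density, $\|e^{-inH}u_+\|_{2\si+2}\to0$, so $\sup_t\mathcal E_0(u_n(t))\le\mathcal E_0(u_+)+o(1)$. Let $u$ be a limit as in \S\ref{sec:comp}. The bound \eqref{eq:cook} is uniform in $n$, so $e^{itH}u(t)\rightharpoonup u_+$. As $\mathcal E_0(e^{itH}u(t))\le\mathcal E_0(u_+)$, the convergence is strong in $H^1$.

\section{Failure of asymptotic completeness}

The rest of the paper is the proof of Theorem~\ref{theo:main}.

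\subsection{Scales}

Fix $\nu$ with $\frac\gamma4<\nu<\min(\frac12,\frac1\si-\frac m2)$, and set
\[
 \kappa=m-\frac1\si+\nu\in\Big(0,\frac m2\Big),\qquad \delta=\frac{\mu-1}2 .
\]
Stage $j$ of the construction uses the parameters
\begin{gather*}
 T_j=e^{j^5},\qquad \la_j=e^{j^4},\\
 K_j=\lceil\la_j^{n_1}\rceil,\quad X_j=\frac{T_j}{\la_j^{n_2}},\quad \Omega_j=\frac{\la_j^{n_3}}{T_j},\quad Q_j=\frac{T_j}{\la_j^{n_4}},\quad a_j=\frac{X_j^2}{\la_j^3T_{j+1}} .
\end{gather*}
The packet reaches the $j$th plate at time $T_j$, with length $X_j$ in the variable $s$. The numbers $n_1,\dots,n_4$ are fixed in this order, each large in terms of $d,\si,\nu$ and of the previous ones.

We omit the index $j$ when possible. \emph{An exponent $C$, as in $\la^C$, depends only on $d,\si,\nu$, and not on $n_1,\dots,n_4$.} Implicit constants are independent of $j$. All estimates are meant for $j$ large in terms of the fixed parameters, including $N$. We have
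\begin{equation}\label{eq:scales}
\begin{gathered}
 \la=T^{o(1)},\quad\la_{j\pm1}=\la^{1+o(1)},\quad\frac{T_{j+1}}{T_j}=\la^{5+o(1)},\quad \frac{X_{j+1}}{X_j}=\la^{5+o(1)},\\
 \la^{-C}X^2/T\le a_{j-1},\,a_j\le X^2/T .
\end{gathered}
\end{equation}
Finally define $B,S,P$ by
\begin{equation}\label{eq:P}
 B=NT^{\kappa/2}X^{-1/2},\qquad S=N^{2\si}j^2,\qquad T^{-\mu}(PB)^{2\si}X=S .
\end{equation}
The number $P$ does not depend on $N$, and $P^2=T^{1-\nu+o(1)}$. Since $\nu<\frac12$, the ratio $T^{1/4}/P$ is smaller than any fixed power of $1/\la$.

\subsection{The potential}

We construct $A$ from left to right, starting from $s=T_{j_0}/3$ at $x=1$, with $j_0$ large and independent of $N$. For $j\ge j_0$, call $[T_j/3,5T_j/3]$, in the variable $s$, the $j$th \emph{cavity}. Between cavities $j$ and $j+1$, let $A^4=a_j$.

Inside the $j$th cavity, let $A_*=(Q/\la)^{1/4}$. A \emph{ramp} is a piece on which $\log A$ passes between two values in $[0,\log P]$, following a fixed smooth monotone step dilated to the $x$-length
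\[
 Q/(\la P^2)=T^{\nu+o(1)} .
\]
Its $s$-length is at most $Q/\la$. A \emph{cell} consists of a ramp from $A_*$ to $P$, a plateau $A=P$ of $s$-length $Q$, a ramp back to $A_*$, and a plateau $A=A_*$. The $s$-length of the last plateau is chosen in $[0,\pi Q/\la)$ so that $\vartheta$ increases by $\pi/2$ modulo $\pi$ across the cell.

The cavity begins with a ramp from $a_{j-1}^{1/4}$ to $A_*$, and ends with a ramp from $A_*$ to $a_j^{1/4}$. Starting at $s=T$, we place as many consecutive identical cells as fit in the \emph{plate} $[T,T+X]$. Elsewhere in the cavity, $A=A_*$. Thus:
\begin{itemize}
\item $A=P$ on the plate, except on a set of $s$-measure $O(X/\la)$, and $A\le T^{1/4}$ on the rest of the cavity and on the two adjacent flat regions.
\item $p$ varies by $O(Q)$ in the cavity, and by $O(X^2/T)$ in the two adjacent flat regions. Indeed $e^{2i\vartheta}$ changes sign from one cell to the next, and $p$ varies by at most $a$ where $a$ is constant.
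\end{itemize}

Define $V$ by \eqref{eq:A} for $x\ge1$, and extend it smoothly by cutting off the constant $V(1)$ on $[0,1]$. For $T_j/3\le s\le T_{j+1}/3$ we have $A\ge A_*$, hence
\[
 |V|\le T^{-2\nu+o(1)},\qquad x\le1+\sum_{i\le j}T_{i+1}(\la_i/Q_i)^{1/2}=T^{1/2+o(1)}.
\]
As $\gamma<4\nu$, we get $|V(x)|\le\eps_0\<x\>^{-\gamma}$ if $j_0$ is large.

\subsection{The Cantor set and the packet}

We define nested sets $\cC_j\subset\R^m$. Each is a union of non-overlapping closed cubes of side $h_j$, with
\[
 |\cC_j|=T_j^{-\kappa},\qquad \la_j^4T_j^{-1/2}\le h_j\le2\la_j^4T_j^{-1/2}.
\]
For $\cC_{j_0}$, take a cube centered at the origin, suitably subdivided. To obtain $\cC_{j+1}$, shrink each cube of $\cC_j$ about its center to the side $h_j'=h_j(T_j/T_{j+1})^{\kappa/m}$, then subdivide it into equal cubes. This is possible for $j_0$ large, because $\kappa/m<\frac12$ gives $h_j'\ge\la_{j+1}^4T_{j+1}^{-1/2}$. The set $\cC=\bigcap\cC_j$ is compact and has measure zero.

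Every ball $\mathcal B$ of radius $\rho$ satisfies
\begin{equation}\label{eq:frost}
 |\cC_j\cap\mathcal B|\le\la^C\rho^m\<\rho T^{1/2}\>^{-2\kappa}.
\end{equation}
This is trivial if $\rho<h_j$. If $h_i\le\rho<h_{i-1}$ with $j_0<i\le j$, the ball meets $O((\rho/h_i)^m)$ cubes of $\cC_i$, in each of which $\cC_j$ has density $(T_i/T)^\kappa$, and $T_i\le\la^C\rho^{-2}$. If $\rho\ge h_{j_0}$, use $|\cC_j|=T^{-\kappa}$ and $m>2\kappa$.

Let $0\le\chi\le1$ be smooth, supported in $(-\frac12,\frac12)$, equal to $1$ on $[-\frac12+\frac1\la,\frac12-\frac1\la]$, with $|\chi^{(k)}|\lesssim_k\la^k$. We use the same letter for its tensor powers, and write $\chi_q$ for the copy adapted to an interval or a cube $q$.

For $T_j\le t\le T_{j+1}$, let $h(t)$ be the affine function of $1/t$ going from $h_j$ to $h_j'$. Put
\[
 t_j=T_j/3-3X_j,\qquad t_j'=5T_j/3+3X_j .
\]
Let $\Lambda(t)$ equal $X_j$ for $t\le t_j'$ and $X_{j+1}$ for $t\ge t_{j+1}$, and be affine in between, with slope $\Lambda_1\lesssim X_{j+1}/T_{j+1}$. The packet is
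\begin{gather*}
 G_j=\frac{NT_j^{\kappa/2}}{\Lambda^{1/2}}\Big(\frac{h_j}{h}\Big)^{m/2}\sum_{v_0}\chi\Big(\frac{s-t}\Lambda\Big)\chi\Big(\frac{v-v_0}h\Big)e^{i\Phi},\\
 \Phi=\frac{\Lambda_1(s-t)^2}{2a_j\Lambda}+\frac{t^2\dot h\,|v-v_0|^2}{2h},
\end{gather*}
where $v_0$ runs over the centers of the cubes of $\cC_j$. On $[t_j,t_{j+1}]$, let $G=G_{j-1}$ for $t<T$ and $G=G_j$ for $t>T$. The quantity $t^2\dot h$ is constant and $O(T_jh_j)$. So \eqref{eq:scales} gives, for $t\ne T,t_j'$ in this interval,
\begin{equation}\label{eq:G}
 |\d_{t,s}^k\d_v^lG|\le\la^CBX^{-k}T^{l/2}\qquad(k\le3,\ l\le2).
\end{equation}
Moreover $G$ is supported in $\{v\in\cC_{j-1}\}$, and $\|G(t)\|_{L^2(dsdv)}\to N$.

\subsection{Control waves}

Write $\xi=s-t$, and let $G^\pm(\xi,v)=G(T\pm0,T+\xi,v)$. Both functions are supported in $\Pi=[-\frac X2,\frac X2]\times\cC_j$, and $B^2|\Pi|=N^2$. Their moduli are at most $B$, and equal $B$ outside a fraction $O(1/\la)$ of $\Pi$. The plate has to convert the phase of $G^-$ into that of $G^+$.

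Cut $[-\frac X2,\frac X2]$ into $\lceil\la^C\rceil$ equal intervals $J$, and each cube of $\cC_j$ into $K^m$ equal cubes $q$. The phases of $G^\pm$ have $\xi$-derivative at most $\la^C/X$ and $v$-gradient at most $\la^C/h_j$. So, if there are enough intervals $J$ and $n_1$ is large, these phases differ on $J\times q$ by at most $1/\la$ from constants $\Phi^\pm_{Jq}$. Let $Z_{Jq},z_{Jq}$ be given by Lemma~\ref{lem:outer} with $\Theta=\Phi^+_{Jq}-\Phi^-_{Jq}$. For angles $\theta_q$ to be chosen, set
\[
 g^\pm=B\sum_q\chi_q(v)g_q^\pm(\xi),\qquad g_q^\pm(\xi)=\sum_J\chi_J(\xi)e^{i\Phi^\pm_{Jq}}z_{Jq}(\theta_q-\Omega\xi).
\]
Each $J$ is longer than the period $2\pi/\Omega$. Hence, for any angles,
\begin{equation}\label{eq:g}
\begin{gathered}
 \Big\|G^\pm+g^\pm-B\sum_{J,q}\mathbf 1_{J\times q}\,e^{i\Phi^\pm_{Jq}}Z_{Jq}(\theta_q-\Omega\xi)\Big\|_2\lesssim\la^{-1/2},\qquad \|g^\pm\|_2\lesssim j^{-2},\\
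 |g^\pm|\le3B,\qquad|\d_\xi^k\d_v^lg^\pm|\le\la^CB\Omega^k(KT^{1/2})^l\quad(k\le3,\ l\le2).
\end{gathered}
\end{equation}
The next statement controls the whole past and future of these perturbations.

\begin{proposition}\label{prop:control}
For a suitable choice of the angles $\theta_q$, there are solutions $r^\pm=r_j^\pm$ of $\cL r^\pm=0$ on $t\ge1$ such that
\begin{gather}
 \|r^\pm(t)-\psi g^\pm(s-t,v)\|_2\le\la^{-1}\quad\text{for }|t-T|\le3X,\label{eq:r1}\\
 \sup_{t\ge1}\|r^\pm(t)\|_*\lesssim j^{-2},\label{eq:r2}\\
 \int_{t\ge1,\ |t-T|\ge3X}t^{-\mu}\<t/T\>^\delta\|r^\pm(t)\|_\infty^{2\si}dt\le\la^{-1}.\label{eq:r3}
\end{gather}
\end{proposition}

\begin{proof}
We drop the sign $\pm$. Let $[s_-,s_+]$ be the cavity, $L=4T/3$ its length, and $\eta=\la^{-n_3/3}$.

\smallskip\noindent{\bf Step 1: bound states of the cavity.}
Let $V^\sharp$ equal $V$ in the cavity, $-1/(2a_{j-1})$ on its left and $-1/(2a_j)$ on its right, and let $M^\sharp=-\frac12\d_x^2+V^\sharp$. For $-3\la\Omega\le\omega\le-\Omega/3$, the choice of $n_3$ and $n_4$ ensures
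\[
 |\omega|\min(a_{j-1},a_j)\ge\eta^{-2},\qquad|\omega|Q+\omega^2QT\le\eta .
\]
Let $\varphi\ne0$ be a real solution of $M^\sharp\varphi=\omega\varphi$ decaying at $-\infty$. In the cavity, define $\alpha$ by $\varphi=2\RE(\alpha\psi)$ and $\varphi_x=2\RE(\alpha\psi_x)$. By \eqref{eq:var}, $\alpha_s=i\omega(\alpha+\bar p_s\bar\alpha)$. Normalize $p(s_-)=0$, so that $p=O(Q)$. Then
\[
 \d_s\big(e^{-i\omega s}(\alpha-i\omega\bar p\bar\alpha)\big)=-e^{-i\omega s}\big(i\omega\bar p\bar\alpha_s+\omega^2\bar p\bar\alpha\big)=O(\omega^2Q|\alpha|),
\]
and Gronwall's lemma gives $\alpha(s)=\alpha(s_-)e^{i\omega(s-s_-)}(1+O(\eta))$.

At $s_\pm$ we have $\psi_x=ia^{-1/2}\psi$. Decay beyond $s_\pm$ means $\varphi_x=\mp(2|\omega|-1/a)^{1/2}\varphi$ there. This prescribes $\arg(\alpha\psi)$ modulo $\pi$, as a continuous function of $\omega$ equal to $\frac\pi2+O(\eta)$. Across the cavity, $\arg(\alpha\psi)$ changes by $\omega L+\vartheta(s_+)-\vartheta(s_-)+O(\eta)$, again continuously in $\omega$. Set
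\[
 \omega_n^0=\frac{n\pi-\vartheta(s_+)+\vartheta(s_-)}L,\qquad\mathcal N=\{n\in\mathbb Z:\ -2\la\Omega\le\omega^0_n\le-\Omega/2\}.
\]
By the intermediate value theorem, for each $n\in\mathcal N$ the operator $M^\sharp$ has an eigenvalue $\omega_n=\omega_n^0+O(\eta/L)$. A complex multiple $\varphi_n$ of the eigenfunction satisfies, in the cavity,
\begin{equation}\label{eq:mode}
 \varphi_n=\psi e^{i\omega_n^0s}-e^{2i\vartheta(s_-)}\bar\psi e^{i\omega_n^0(2s_--s)}+O(\eta A).
\end{equation}
Outside, it is $O(\eta T^{1/4})$ and decays in $x$ at an exponential rate at least $(\Omega/2)^{1/2}$, so its $L^2$ norm there is $O(\eta T^{1/2})$. We have $V=V^\sharp$ up to the $x$-distance $T^{1/2}/4$ from the cavity, and $\Omega T=\la^{n_3}$. Thus
\begin{equation}\label{eq:tunnel}
 \|(V-V^\sharp)\varphi_n\|_2\le e^{-\la},\qquad\|\varphi_n\|_{H^2}\lesssim T^{1/2}.
\end{equation}

\smallskip\noindent{\bf Step 2: motion in $x$.}
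Expand $g_q=\sum_n\hat g_{qn}e^{i\omega_n^0\xi}$ on $(-L,L)$. The series defines an extension $\tilde g_q$ to $\R$, whose modulus is $2L$-periodic. Two integrations by parts give
\[
 |\hat g_{qn}|\le\la^C\frac XL\sum_{1\le k\le\la}\<X(\omega_n^0+k\Omega)\>^{-2}.
\]
So $\sum_n|\hat g_{qn}|\le\la^C$, and the indices $n\notin\mathcal N$ contribute at most $\la^C/(X\Omega)\le\eta$. Put $\Psi_q(t,x)=\sum_{n\in\mathcal N}\hat g_{qn}e^{-i\omega_nt}\varphi_n(x)$. In the cavity, \eqref{eq:mode} yields $|\Psi_q|\le\la^CA$ and
\begin{equation}\label{eq:bounce}
 \Psi_q=\psi\tilde g_q(s-t)-e^{2i\vartheta(s_-)}\bar\psi\tilde g_q(2s_--s-t)+O\big(\la^C\eta\<t/T\>A\big).
\end{equation}
This is a pulse bouncing between the ends of the cavity. The first two terms vanish on the plate unless $t$ belongs to
\[
 \mathcal P=\{t:\ \operatorname{dist}(t,T+L\mathbb Z)\le2X\}.
\]
Off the plate, $|\Psi_q|\le\la^CT^{1/4}\le\eta P$. Therefore
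\begin{equation}\label{eq:Psi}
 \|\Psi_q(t)\|_\infty\le\la^CP\min\big(1,\mathbf 1_{\mathcal P}(t)+\eta\<t/T\>\big).
\end{equation}

\smallskip\noindent{\bf Step 3: definition of $r$.}
Let $\tau=1/T-1/t$ and $Y_q(t)=e^{i\tau\Delta_v/2}\chi_q$. Set
\[
 r=B\sum_q\big(e^{-i(t-T)M}\Psi_q(T)\big)Y_q(t),\qquad r^\sharp=B\sum_q\Psi_q(t)Y_q(t).
\]
Then $\cL r=0$. There are at most $T^m$ cubes $q$, and $\|Y_q\|_\infty\le\la^C$. Let $T^*=\exp(\la^{1/2})$, which exceeds every fixed power of $T$. Duhamel's formula, \eqref{eq:tunnel} and the inequality $\|f\|_\infty^2\le2\|f\|_2\|f_x\|_2$ on $\R$ give
\begin{equation}\label{eq:sharp}
 \|r-r^\sharp\|_{L^2\cap L^\infty}\le1/T^*\quad(1\le t\le T^*),\qquad\|r\|_\infty\le T^C\quad(t\ge1).
\end{equation}

For $|t-T|\le3X$, the second term in \eqref{eq:bounce} vanishes in the cavity and the first equals $\psi g_q(s-t)$. So $\|\Psi_q(t)-\psi g_q(s-t)\|_2\le\la^C\eta T^{1/2}$. The $\chi_q$ have disjoint supports and $|\tau|\lesssim X/T^2$, whence
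\begin{align*}
 \|r^\sharp(t)-\psi g(s-t,v)\|_2&\le\la^C\eta(T/X)^{1/2}+|\tau|\,\|\Delta_vg\|_2\\
 &\le\la^{C+n_2/2-n_3/3}+\la^{C+2n_1-n_2}.
\end{align*}
This proves \eqref{eq:r1}, and with \eqref{eq:g}, $\|r\|_2\lesssim j^{-2}$.

At $t=T$, $r$ lies in the negative spectral subspace of $M^\sharp$, so $\|\d_xr\|_2\lesssim\|r\|_2$. At that time $|v|\le1$ on its support, and $\|\nabla_vr\|_2\lesssim\la Kh_j^{-1}\|r\|_2\le T\|r\|_2$. The invariance of $\mathcal E_0$ gives \eqref{eq:r2}.

\smallskip\noindent{\bf Step 4: choice of the angles.}
Let $\ell=h_j/K$ be the side of $q$, $v_q$ its center, and $\rho=\ell+|\tau|/\ell$. The usual bound for the free evolution of a Schwartz function, rescaled, reads
\[
 |Y_q(t,v)|^2\le\la^C(\ell/\rho)^m\<(v-v_q)/\rho\>^{-2m}.
\]
Since $\rho T^{1/2}\ge K|t-T|/(2\la^4t)$, we deduce from \eqref{eq:frost} that
\[
 \sum_q|Y_q|^2\le\la^C\rho^{-m}\int_{\cC_j}\<(v-v')/\rho\>^{-2m}dv'\le\la^C\<K(t-T)/t\>^{-2\kappa}.
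\]
We now use the argument of Salem and Zygmund \cite{SZ}. Take the $\theta_q$ independent and uniform in $[0,2\pi]$. The $\Psi_q(t,x)$ are independent and have mean zero, because $z_{Jq}$ has no constant term. Hoeffding's inequality \cite{Ho} states that for independent centered complex variables with $|\Xi_q|\le b_q$, the event $|\sum\Xi_q|>\la(\sum b_q^2)^{1/2}$ has probability at most $4e^{-\la^2/4}$. By \eqref{eq:Psi}, at any given point $(t,x,v)$ and outside an event of that probability,
\begin{equation}\label{eq:b}
\begin{gathered}
 |r^\sharp(t,x,v)|\le\la^CPB\,b(t),\\
 b(t)=\min\big(1,\mathbf 1_{\mathcal P}(t)+\eta\<t/T\>\big)\<K(t-T)/t\>^{-\kappa}.
\end{gathered}
\end{equation}
Cut $\{1\le t\le T^*,\ |x|,|v|\le T^*\}$ into $O((T^*)^{2d+2})$ pieces of diameter at most $1/T^*$. In each, pick a point where $b$ is at most twice its infimum on the piece. With positive probability, \eqref{eq:b} holds at all these points and for both signs. We fix such angles. The function $r^\sharp$ is $T^C$-Lipschitz on $t\ge1$, and is at most $T^C/T^*$ when $|x|$ or $|v|$ exceeds $T^*$. With \eqref{eq:sharp}, we obtain
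\[
 \|r(t)\|_\infty\le\la^CPB\,b(t)+T^C/T^*\qquad(1\le t\le T^*).
\]

\smallskip\noindent{\bf Step 5: proof of \eqref{eq:r3}.}
Since $\mu-\delta>1$, the term $T^C/T^*$ contributes $o(1/\la)$ to the integral. So do the times $t\ge T^*$, by \eqref{eq:sharp}. In view of \eqref{eq:P}, it remains to bound
\[
 \frac{\la^C}X\int_{t\ge1,\ |t-T|\ge3X}(T/t)^\mu\<t/T\>^\delta b(t)^{2\si}dt .
\]
As $T-L=-T/3$, the only components of $\mathcal P$ met here are centered at $T+kL$ with $k\ge1$. On them, $(t-T)/t\ge\frac12$. Their contribution is at most
\[
 \la^CK^{-2\kappa\si}\sum_{k\ge1}k^{\delta-\mu}\le\la^{-2},
\]
by the choice of $n_1$. Off $\mathcal P$, use $\min(1,\eta\<t/T\>)^{2\si}\le(\eta\<t/T\>)^{\si\delta}$ and put $t=T\theta$. The contribution is at most
\[
 \la^{C+n_2}\eta^{\si\delta}\int_0^\infty\theta^{-\mu}\<\theta\>^{3\delta/2}\min(1,\theta)^{2\kappa\si}d\theta .
\]
The integral converges, because $\mu-\frac32\delta>1$ and $2\kappa\si-\mu=\mu-2+2\nu\si>-1$. The choice of $n_3$ makes this term at most $\la^{-2}$.
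\end{proof}

\subsection{The approximate solution}

Define $r_j=r_j^-$ for $t<T-3X$, $r_j=0$ for $|t-T|\le3X$, and $r_j=r_j^+$ for $t>T+3X$.

\begin{proposition}\label{prop:U}
There is a piecewise smooth function $U$, defined for large $t$, such that $\|U(t)\|_2\to N$ and, for all large $j$:
\begin{enumerate}
\item[(i)] On $[t_j,t_{j+1})$, $U$ is supported in $\{v\in\cC_{j-1}\}$. Also $\|U(T_j/2)\|_*\le3N$.
\item[(ii)] $\int_{t_j}^{t_{j+1}}t^{-\mu}\|U\|_\infty^{2\si}dt\lesssim j^2$ and $\int_{t_j}^{t_{j+1}}\|\cR(U)\|_2\,dt\lesssim\la^{-1/3}$.
\item[(iii)] On $[t_j,t_{j+1})$, $U+r_j$ has at most six jumps, each of size $O(\la^{-1/3})$ in $L^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
We treat separately the three windows $|t-s_0|\le3X$, where $s_0\in\{T/3,T,5T/3\}$. All errors are measured in $L^1_tL^2$, and all jumps in $L^2$.

\smallskip\noindent{\bf Outside the windows.}
Set $U=\psi G$. The coefficient $a$ is constant on the support of $G$, and we use \eqref{eq:conj}. The $v$-dependent factor of $G_j$ solves the eikonal and transport equations exactly. It leaves only the term in which $\Delta_v$ falls on $\chi$, of size
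\[
 \lesssim\frac{\la^2}{T_jh_{j+1}^2}\le\la^{-1+o(1)} .
\]
The same bound holds for $G_{j-1}$. For $t>t_j'$ we have $a=a_j$, and the $s$-dependent factor likewise leaves only the term containing $\chi''$, of size $\lesssim T_{j+1}a_j\la^2/X^2=\la^{-1}$. At the other times, this factor is a function of $s-t$ and $a=Q/\la$. By \eqref{eq:G}, the term $aG_{ss}$ then has size at most $\la^CTQ/X^2=\la^{C+2n_2-n_4}$.

At $t=T/2$, we have $\d_xU=\psi(iA_*^{-2}G+A_*^2G_s)$, and \eqref{eq:G} gives $\|U\|_*\le3N$.

\smallskip\noindent{\bf The ends of the cavity.}
For $s_0=T/3$ or $5T/3$, set $U=[G]$. Lemma~\ref{lem:corr} applies with $R\lesssim X^2/T$, $D=\la^CB$ and $\omega=1/X$. The additional linear errors and the jumps are at most $\la^CX/T=\la^{C-n_2}$.

In all the cases so far, $\|U\|_\infty\le\la^CT^{1/4}B$. By \eqref{eq:P}, the integral of $t^{-\mu}\|U\|_\infty^{2\si}$ over these times is at most $T^{o(1)}(T^{1/4}/P)^{2\si}\le\la^{-1}$. This also controls the nonlinear term in $\cR(U)$.

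\smallskip\noindent{\bf The plate.}
Let $f=(G^-+g^-)/B$, so that $|f|\le4$. For $|t-T|\le3X$, set
\[
 \alpha=Bf\exp\big(-iS\Gamma(s)(|f|^2+\la^{-2})^\si\big),\qquad\Gamma(s)=\frac1X\int_{-\infty}^s\chi_{[T,T+X]},
\]
where $f$ is evaluated at $(s-t,v)$, and let $U=[\alpha]$. By \eqref{eq:G} and \eqref{eq:g}, Lemma~\ref{lem:corr} applies with $R\lesssim Q$, $D=\la^CB$ and $\omega=\Omega$. The relative size of its two error terms is at most $\la^CQX^2\Omega^3\le\la^{C+3n_3-n_4}\le\la^{-1}$. In particular $\|U\|_\infty\lesssim PB$, and \eqref{eq:P} gives the first bound in (ii). Also $\|U\|_2=N+o(1)$, by \eqref{eq:g}.

The term $t^{-2}\Delta_v\alpha$ has size at most $\la^{C+2n_1-n_2}$. Up to errors $O(S/\la)$, we are thus left with
\[
 \cR(U)=\frac SX\Big(X\Gamma'(s)(|f|^2+\la^{-2})^\si-(T/t)^\mu(A/P)^{2\si}|f|^{2\si}\Big)\psi\alpha .
\]
The functions $X\Gamma'$ and $(T/t)^\mu(A/P)^{2\si}$ are bounded, and differ by $O(1/\la)$ outside a set of $s$-measure $O(X/\la)$. Moreover $|f|\big((|f|^2+\la^{-2})^\si-|f|^{2\si}\big)\lesssim1/\la$. So this term has size $O(S\la^{-1/2})$, which completes (ii).

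Two jumps remain. At $t=T-3X$ we have $\alpha=G^-+g^-$. As a function of $(\xi,v)$, $G(T\pm3X)$ differs from $G^\pm$ only through $h(t)$, hence by at most $\la^CX/T$ in $L^2$. By \eqref{eq:r1}, the first jump of $U+r_j$ is $O(1/\la)$.

At $t=T+3X$ we have $\alpha=B\mathcal F(f)$, where
\[
 \mathcal F(z)=z\exp\big(-iS\Gamma(\infty)(|z|^2+\la^{-2})^\si\big),\qquad\Gamma(\infty)=1+O(1/\la).
\]
The map $\mathcal F$ is $O(S)$-Lipschitz on $|z|\le4$. By the choice of $Z_{Jq}$,
\[
 \mathcal F\big(e^{i\Phi^-_{Jq}}Z_{Jq}\big)=e^{i\Phi^+_{Jq}}Z_{Jq}+O(S/\la).
\]
Using \eqref{eq:g} with both signs, we get $\|\alpha-G^+-g^+\|_2\lesssim S\la^{-1/2}$. With \eqref{eq:r1}, this bounds the second jump and proves (iii).
\end{proof}

\subsection{End of the argument}

By density we may assume $\phi\in\mathcal D$. Let $r_0$ correspond to $e^{-itH}\phi$ through \eqref{eq:conf}. It is bounded, by \eqref{eq:disp}. For $j_1>j_0$ large and $t\ge t_0:=t_{j_1}$, set
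\[
 r=r_0+\sum_{j\ge j_1}r_j,\qquad W=U+r .
\]
By \eqref{eq:r2}, $r_0+\sum_{j\ge j_1}r_j^+$ corresponds to a linear solution $e^{-itH}u_+$, and differs from $r(t)$ by $o(1)$ in $L^2$ as $t\to\infty$. We take $j_1$ so large that $\|u_+-\phi\|_{H^1}\le\eps$ and $\sup_t\|r-r_0\|_*\le\eps$.

As $2\si\le1$, H\"older's inequality gives
\begin{align*}
 \|F(U+r)-F(U)\|_2&\lesssim\big\|(|U|^{2\si}+|r|^{2\si})r\big\|_2\lesssim\|r\|_\infty^{2\si}(\|U\|_2+\|r\|_2)\\
 &\lesssim\|r_0\|_\infty^{2\si}+\sum_{j\ge j_1}\|r_j\|_\infty^{2\si}.
\end{align*}
By \eqref{eq:r3} and Proposition~\ref{prop:U}(ii), the weight $E$ of Lemma~\ref{lem:stab} satisfies $\log E\lesssim j^3$ on $[t_j,t_{j+1}]$. In other words, $E(t)\le\exp(C_1(\log t)^{3/5})$ for some constant $C_1$. By subadditivity of the power $\frac35$,
\[
 E(t)\lesssim t^\delta\qquad\text{and}\qquad E(t)\lesssim e^{C_1j^3}\<t/T_j\>^\delta\quad\text{for all }t\ge t_0\text{ and all }j .
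\]
Between jumps, $\cR(W)=\cR(U)-t^{-\mu}(F(U+r)-F(U))$. So \eqref{eq:r3} and Proposition~\ref{prop:U} yield
\begin{equation}\label{eq:total}
 \int_{(t_0,\infty)}E\,de_W\lesssim\int_{t_0}^\infty t^{\delta-\mu}dt+\sum_{j\ge j_1}e^{C_1(j+1)^3-j^4/3}<\infty .
\end{equation}

Let $u_n$ be the solution to \eqref{eq:nls} corresponding to $W$ at time $T_n/2$. By Proposition~\ref{prop:U}(i) and the conservation laws, $(u_n)$ is bounded in $L^\infty(\R;H^1)$. The bound is $C(d,\si)N$ when $\phi=0$ and $\eps\le N\le1$. Let $u$ be a limit as in \S\ref{sec:comp}, and $w$ its transform \eqref{eq:conf}. Lemma~\ref{lem:stab}, weak lower semicontinuity and \eqref{eq:total} give
\[
 \|w(t)-W(t)\|_2\le\int_{[t,\infty)}E\,de_W\longrightarrow0\qquad\text{as }t\to\infty .
\]
Thus $u(t)-e^{-itH}u_+$ corresponds to $U(t)+o(1)$ in $L^2$. Its norm tends to $N$. Every open set containing $\cC$ contains $\cC_j$ for large $j$, so Proposition~\ref{prop:U}(i) gives the stated concentration. Finally, for $\tilde\phi\in\mathcal D$ and $t\in[t_j,t_{j+1})$, \eqref{eq:disp} implies
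\[
 \big|\<u(t)-e^{-itH}u_+,e^{-itH}\tilde\phi\>\big|\le C_{\tilde\phi}\|U(t)\|_2|\cC_{j-1}|^{1/2}+o(1)\longrightarrow0 .
\]
Hence $u_+$ is the weak asymptotic state of $u$, and Theorem~\ref{theo:main} is proved.

\end{document}
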